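\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem*{prob}{Problem}
\newtheorem*{lwx}{Theorem}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\AVR}{AVR}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}

\title[Harmonic functions on nonnegatively curved three-manifolds]{Yau's sharp dimension bound for harmonic functions on nonnegatively curved three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C21, 53C23, 53C24, 31C12.}
\keywords{harmonic functions of polynomial growth; collapsed asymptotic cones; rigidity theorem}

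\begin{document}

\begin{abstract}
S.-T. Yau asked whether Euclidean space carries the most harmonic functions of growth at most $d$ among complete manifolds with nonnegative Ricci curvature. In dimension three the answer is now known to be negative. Under nonnegative sectional curvature, Lin, Wang and Xu gave a positive answer when the volume growth is Euclidean. We remove the assumption on the volume growth: on every complete three-manifold with nonnegative sectional curvature and for every integer $d\ge1$, these functions form a space of dimension at most $(d+1)^2$, with equality only for $\R^3$. In the collapsed case we obtain the sharp bound $2d+1$, with equality only for $\R^2\times\mathbb{S}^1$. The main step is an integral inequality for conjugate functions on a planar sector with a concave density.
\end{abstract}

\maketitle

\section{Introduction}

In 1975, S.-T. Yau~(cf. \cite{Y1}) proved that a positive harmonic function on a complete manifold $M^n$ with $\Ric\ge0$ is constant. This led to the study of the spaces
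$$\HH_d(M)\coloneqq\{u:\ \Delta u=0,\ |u|\le C(1+\dist(p,\cdot))^d\text{ for some }C\},\qquad d\ge0,$$
where $p\in M$ is fixed. Write $h_d(M)\coloneqq\dim\HH_d(M)$. Yau asked whether $h_d(M)$ is finite, and he also raised the following sharp question~(cf. \cite[Problem 48]{Y2}; we use the formulation in \cite[Question 1.3]{LWX}).

\begin{prob}[Yau]
Let $M^n$ be complete with $\Ric\ge0$. Is $h_d(M)\le h_d(\R^n)$ for every integer $d\ge1$? Does equality for one such $d$ force $M$ to be isometric to $\R^n$?
\end{prob}

Finiteness was proved by Colding and Minicozzi, and in fact $h_d(M)\le C(n)d^{n-1}$ for $d\ge1$~(cf. \cite{CM1,CM2,Li}). The Problem has a positive answer for $d=1$~(cf. \cite{CCM,LT1}), for $n=2$~(cf. \cite{LT2}) and for locally conformally flat manifolds~(cf. \cite{CL}). On the other hand, Donnelly~(cf. \cite{Do}) showed that the inequality can fail at non-integer degrees, and counterexamples at integer degrees, including three-dimensional ones, were recently given in \cite{O1,O2}.

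The case of nonnegative sectional curvature therefore becomes the natural one to consider. There Li and Wang~(cf. \cite{LW}) obtained estimates which are sharp as $d\to\infty$. For a fixed degree, the best result is due to Lin, Wang and Xu. It rests on their comparison of the spectrum of a two-sphere of curvature at least one with the round spectrum~(see also \cite{AHZ}). Let $\AVR(M)\coloneqq\lim_{r\to\infty}\Vol(B_r(p))/(\omega_nr^n)$ be the asymptotic volume ratio.

\begin{lwx}[{\cite[Theorem 1.12]{LWX}}]
Let $M^3$ be complete with nonnegative sectional curvature and $\AVR(M)>0$. Then $h_d(M)\le(d+1)^2=h_d(\R^3)$ for every integer $d\ge0$. If equality holds for some integer $d\ge1$, then $M$ is isometric to $\R^3$.
\end{lwx}

The assumption $\AVR(M)>0$ makes the limit measure on the asymptotic cone homogeneous, so that one can separate variables. The three circles theorems and counting results of Ding, Xu and Huang~(cf. \cite{Di2,Hu,Xu}) also rely on such homogeneity. When $\AVR(M)=0$, the limit measure need be neither homogeneous nor unique~(see Remark \ref{rem measure}), and there is no single cross-section spectrum to count.

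We treat this remaining case, and so settle the Problem for three-manifolds with nonnegative sectional curvature. All manifolds below are connected and have no boundary.

\renewcommand{\thethm}{\Alph{thm}}
\begin{thm}\label{main}
Let $M^3$ be a complete manifold with nonnegative sectional curvature, and let $d\ge1$ be an integer.
\begin{itemize}
\item[\emph{(i)}] We have $h_d(M)\le(d+1)^2$, with equality if and only if $M$ is isometric to $\R^3$.
\item[\emph{(ii)}] If $\AVR(M)=0$, then $h_d(M)\le2d+1$, with equality if and only if $M$ is isometric to the product of $\R^2$ and a circle.
\end{itemize}
\end{thm}

The new part is (ii); part (i) follows from (ii) and the theorem of Lin, Wang and Xu. We deduce (ii) from an estimate which holds in every dimension and needs only a Ricci bound. Denote by $C_\theta$ the flat cone over a circle of length $\theta\in(0,2\pi]$, and by $S_\theta\subset\R^2$ the closed sector of angle $\theta\in(0,\pi]$. These cones, and the half-line, are pointed at their vertices.

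\begin{thm}\label{general}
Let $M^n$, $n\ge3$, be complete and noncompact with $\Ric\ge0$. Suppose that all its asymptotic cones are isometric to one pointed metric space $X$. Let $d\ge0$ be a real number.
\begin{itemize}
\item[\emph{(i)}] If $X=[0,\infty)$, then $h_d(M)=1$. If $X=\R$, then $h_d(M)\le2$.
\item[\emph{(ii)}] If $X=C_\theta$, then $h_d(M)\le1+2\lfloor\theta d/2\pi\rfloor$.
\item[\emph{(iii)}] If $X=S_\theta$, then
$$h_d(M)\le\max\Big\{1,\ \frac{\theta}{\pi}(2d+n-2)\Big\}.$$
\end{itemize}
In particular, $h_d(M)\le2d+n-2$ in all these cases when $d\ge1$.
\end{thm}

\begin{rem}\label{rem measure}
No assumption is made on the limit measures, and this matters in \emph{(iii)}. For example, let $M=\R\times(\R^2,dr^2+f(r)^2d\varphi^2)$, where $f$ is concave and $f'\to0$. The asymptotic cone is the half-plane $\{(t,s):s\ge0\}$, and the limit densities are proportional to the limits of $f(r_is)/f(r_i)$ with $r_i\to\infty$. For a suitable $f$, both $s$ and $\min\{s,1\}$ occur. Sectors of angle less than $\pi$ arise as the asymptotic cones of the flying wing solitons~\emph{(}cf. \emph{\cite{Lai})}.
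\end{rem}

\begin{rem}
Parts \emph{(i)} and \emph{(ii)} of Theorem \ref{general} use familiar arguments, which we include for completeness. For \emph{(iii)} we pass from a harmonic function to its stream function, as in generalized axially symmetric potential theory~\emph{(}cf. \emph{\cite{We})}, and divide by the square root of the density. This is the classical Moutard transformation. The point is that concavity of the density gives the resulting potential a sign, so that Carleman's method applies to the unweighted Laplacian.
\end{rem}

The soul theorem then yields the following answer in higher dimensions.

\begin{cor}\label{soul}
Let $M^n$, $n\ge3$, be complete and noncompact with nonnegative sectional curvature. Suppose that its soul has codimension at most two, or that $n=4$ and $M$ is not diffeomorphic to $\R^4$. Then $h_d(M)<h_d(\R^n)$ for every integer $d\ge1$.
\end{cor}

We do not settle the Problem for arbitrary nonnegatively curved metrics on $\R^4$, nor for arbitrary three-manifolds with $\Ric\ge0$ and $\AVR=0$.

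\setcounter{thm}{0}
\renewcommand{\thethm}{\arabic{thm}}

\section{Notations and basic estimates}

Let $M^n$, $n\ge2$, be complete and noncompact with $\Ric\ge0$, and write $B_r=B_r(p)$. We use the quadratic forms
$$I_r(u)\coloneqq\frac{1}{\Vol(B_r)}\int_{B_r}u^2.$$
The Bishop--Gromov inequality gives
\begin{equation}\label{BG}
I_s(u)\le(r/s)^nI_r(u),\qquad 0<s\le r.
\end{equation}
If $u$ is harmonic, the mean value inequality and the gradient estimate~(cf. \cite{CY,LS}) give
\begin{equation}\label{grad}
\sup_{B_s}\big(u^2+r^2|\nabla u|^2\big)\le C(n,s/r)\,I_r(u),\qquad 0<s<r.
\end{equation}

Every sequence $r_i\to\infty$ has a subsequence along which $(M,r_i^{-1}\dist,p,\Vol/\Vol(B_{r_i}))$ converges in the pointed measured Gromov--Hausdorff sense~(cf. \cite{CC}). The limit $(X,\dist,o,\mm)$ is an \emph{asymptotic cone} with a \emph{limit measure}. The measure $\mm$ has full support, and spheres about $o$ are $\mm$-null. On $X$ we define $B_r$ and $I_r$ in the same way, using $o$ and $\mm$. A locally Lipschitz function $u$ on $B_R\subset X$ is \emph{harmonic} if
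\begin{equation}\label{weak}
\int\langle\nabla u,\nabla\psi\rangle\,d\mm=0
\end{equation}
for all Lipschitz functions $\psi$ with compact support in $B_R$. If $X$ is a half-line or a sector, $\psi$ is not required to vanish on the boundary of $X$.

We need four known facts.

\begin{itemize}
\item[(F1)] (cf. \cite{AH,Di1,Ho}) Let $u_i$ be harmonic on $M$ with $I_{Rr_i}(u_i)$ bounded. Then a subsequence converges locally uniformly to a harmonic function $u$ on $B_R\subset X$. In particular, $I_{sr_i}(u_i)\to I_s(u)$ for $s<R$, and $I_R(u)\le\liminf I_{Rr_i}(u_i)$.

\item[(F2)] (cf. \cite{St,Vi}) Let $A_0,A_1\subset X$ be nonempty compact sets, and let $A_t$ be the set of points at time $t\in(0,1)$ on minimizing geodesics $[0,1]\to X$ from $A_0$ to $A_1$. Then
\begin{equation}\label{BM}
\mm(A_t)^{1/n}\ge(1-t)\,\mm(A_0)^{1/n}+t\,\mm(A_1)^{1/n}.
\end{equation}

\item[(F3)] (Borell, cf. \cite{Bo}) Let $U\subset\R^l$ be open and convex, where $l<n$. A Radon measure on $U$ with full support which satisfies \eqref{BM} has the form $f^{n-l}dx$, where $f$ is positive and concave.

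\item[(F4)] (cf. \cite{BBI,GK}) If $M$ has nonnegative sectional curvature, its asymptotic cone is unique as a pointed metric space. It is the Euclidean cone over the ideal boundary $M(\infty)$, and it is an Alexandrov space of nonnegative curvature. Its dimension is less than $n$ if $\AVR(M)=0$. If its dimension is at most two, it is $[0,\infty)$, $\R$, $C_\theta$ or $S_\theta$.
\end{itemize}

We first describe the limit measures on these four spaces.

\begin{lem}\label{lem measure}
Let $(X,\dist,o,\mm)$ be an asymptotic cone of $M$ with a limit measure.
\begin{itemize}
\item[\emph{(i)}] If $X=[0,\infty)$, then $\mm=w\,dx$ with $w$ positive and continuous on $(0,\infty)$. If $X=\R$, then $\mm$ is a multiple of Lebesgue measure.
\item[\emph{(ii)}] If $n\ge3$ and $X=C_\theta$, then $\mm$ is a multiple of the area measure.
\item[\emph{(iii)}] If $n\ge3$ and $X=S_\theta$, then $\mm=f^{n-2}dx$ with $f$ positive and concave on the interior of $S_\theta$.
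\end{itemize}
\end{lem}

\begin{proof}
In (i) and (iii), apply (F3) to the interior of $X$. If $A_0$ is a compact subset of the boundary and $A_1$ is one interior point, then $A_{1/2}$ is a Lebesgue null subset of the interior. Hence $\mm(A_0)=0$ by \eqref{BM}. This proves (i) and (iii), since a positive concave function on $\R$ is constant.

In (ii), apply (F3) to small flat discs. On $C_\theta\setminus\{o\}$ the density of $\mm$ is $f^{n-2}$, with $f$ positive and locally concave. Each nonradial segment extends to a local geodesic $\R\to C_\theta\setminus\{o\}$, along which $f$ is positive and concave, hence constant. Thus $f$ is constant. Finally, $\mm(\{o\})=0$ by \eqref{BM} as before.
\end{proof}

In each of these cases, the gradients in \eqref{weak} are therefore the Euclidean ones almost everywhere.

The next lemma carries a whole space of harmonic functions to an asymptotic cone. Counting by Gram determinants goes back to \cite{CM1,CM2,Li}, and the scales are chosen in the manner of P\'olya peaks.

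\begin{lem}\label{lem blowdown}
Suppose that $h_d(M)\ge k+1$ for an integer $k\ge1$, and let $D>d$. Then there are an asymptotic cone $(X,\dist,o,\mm)$ and a $k$-dimensional space $W$ of harmonic functions on $X$, all vanishing at $o$, with the following properties. The form $I_1$ is positive definite on $W$, and in an $I_1$-orthonormal basis of $W$,
\begin{equation}\label{detupper}
\det I_r\le r^{2kD},\qquad r\ge1.
\end{equation}
Moreover,
\begin{equation}\label{gradlimit}
r^2\esssup_{B_r}|\nabla u|^2\le C(n)\,I_{2r}(u),\qquad u\in W,\quad r>0.
\end{equation}
\end{lem}

\begin{proof}
Choose a $k$-dimensional space $V\subset\HH_d(M)$ of functions vanishing at $p$. By unique continuation, every $I_r$ is positive definite on $V$. In a fixed basis of $V$, put $F(r)\coloneqq r^{-2kD}\det I_r$. This function is positive and continuous, and it tends to zero at infinity because $D>d$. Let $r_i$ be a maximum point of $F$ on $[i,\infty)$, and let $u_{i,1},\dots,u_{i,k}$ be an $I_{r_i}$-orthonormal basis of $V$. In this basis, the inequality $F(Rr_i)\le F(r_i)$ reads
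$$\det I_{Rr_i}\le R^{2kD},\qquad R\ge1.$$
By \eqref{BG}, each eigenvalue of $I_{Rr_i}$ is at least $R^{-n}$. Hence each is at most $R^{2kD+n(k-1)}$.

By (F1) and a diagonal argument, the functions $u_{i,1},\dots,u_{i,k}$ subconverge to harmonic functions on the whole of an asymptotic cone. The limits vanish at $o$, and the Gram matrices converge at every radius. Thus the limits are $I_1$-orthonormal and their span $W$ satisfies \eqref{detupper}. Applying \eqref{grad} to linear combinations and passing to the limit gives \eqref{gradlimit}.
\end{proof}

\section{The cases of a half-line, a line and a cone}

\subsection{One-dimensional asymptotic cones}

\begin{prop}\label{prop line}
Let $n\ge2$ and $d\ge0$. If all asymptotic cones of $M$ are $[0,\infty)$, then $h_d(M)=1$. If all of them are $\R$, then $h_d(M)\le2$.
\end{prop}

\begin{proof}
We use Lemma \ref{lem measure} (i). On $[0,\infty)$, the derivative $\psi'$ in \eqref{weak} can be any bounded measurable function with compact support. Hence every harmonic function is constant. On $\R$, every harmonic function is affine. The harmonic functions vanishing at $o$ thus form a space of dimension $0$ and $1$, respectively. The result follows from Lemma \ref{lem blowdown}.
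\end{proof}

\subsection{Cones over a circle}

By Lemma \ref{lem measure} (ii), the limit measure is homogeneous in this case. We can therefore use the three circles argument of \cite{Di2,Xu}.

\begin{prop}\label{prop cone}
Let $n\ge3$ and $d\ge0$. If all asymptotic cones of $M$ are $C_\theta$, then $h_d(M)\le1+2\lfloor\theta d/2\pi\rfloor$.
\end{prop}

\begin{proof}
Put $\alpha_j\coloneqq2\pi j/\theta$. A harmonic function on $B_R\subset C_\theta$ is bounded near $o$, so it has an expansion
$$u=a_0+\sum_{j\ge1}r^{\alpha_j}(a_j\cos\alpha_j\varphi+b_j\sin\alpha_j\varphi).$$
Consequently,
\begin{equation}\label{modes}
I_r(u)=\sum_{j\ge0}c_jr^{2\alpha_j},\qquad 0<r\le R,
\end{equation}
where $c_j\ge0$ vanishes exactly when the $j$-th term of $u$ does.

Fix $D>d$ different from all $\alpha_j$. We claim that there is an $r_0$ such that, for all $r\ge r_0$ and all harmonic functions $u$ on $M$,
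\begin{equation}\label{three}
I_{2r}(u)>4^DI_r(u)\quad\Longrightarrow\quad I_{4r}(u)>4^DI_{2r}(u).
\end{equation}
Otherwise there are $r_i\to\infty$ and harmonic functions $u_i$ with
$$I_{r_i}(u_i)<4^{-D},\qquad I_{2r_i}(u_i)=1,\qquad I_{4r_i}(u_i)\le4^D.$$
By (F1), we obtain a harmonic function $u$ on $B_4\subset C_\theta$ with $I_1(u)\le4^{-D}$, $I_2(u)=1$ and $I_4(u)\le4^D$. Then \eqref{modes} gives
$$0\ge4^DI_1(u)+4^{-D}I_4(u)-2I_2(u)=\sum_{j\ge0}c_j4^{\alpha_j}\big(4^{D-\alpha_j}+4^{\alpha_j-D}-2\big).$$
Every bracket is positive, so all $c_j$ vanish. This contradicts $I_2(u)=1$ and proves the claim.

If $u\in\HH_d(M)$, then $I_{2r}(u)\le4^DI_r(u)$ for all $r\ge r_0$. Indeed, if this failed at some $r$, iterating \eqref{three} would give $I_{2^lr}(u)\ge c\,4^{Dl}$ for all $l\ge1$ and some $c>0$, which is impossible because $D>d$.

Now let $V\subset\HH_d(M)$ be finite-dimensional, and choose $I_{r_i}$-orthonormal bases of $V$ with $r_i\to\infty$. By (F1), they subconverge to $I_1$-orthonormal harmonic functions on $C_\theta$ satisfying $I_{2^l}\le4^{Dl}$ for all $l\ge0$. By \eqref{modes}, these functions contain only terms with $\alpha_j\le D$. Hence $\dim V\le1+2\lfloor\theta D/2\pi\rfloor$. Letting $D\downarrow d$ finishes the proof.
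\end{proof}

\section{The case of a sector}

Let $n\ge3$ and $X=S_\theta$. In polar coordinates, the interior of $X$ is
$$\Omega=\{(r,\varphi):r>0,\ 0<\varphi<\theta\},\qquad 0<\theta\le\pi.$$
By Lemma \ref{lem measure} (iii), $\mm=w\,dx$, where $w=f^{n-2}$ and $f$ is positive and concave on $\Omega$. Integrals without an indicated measure are taken with respect to Lebesgue measure. Put
$$\varrho\coloneqq\dist(\cdot,\partial\Omega),\qquad\sigma\coloneqq\sin\frac{\theta}{2},\qquad q\coloneqq w^{-1/2}.$$
We will use the following consequences of concavity:
\begin{align}
w(x)&\le w(x+y)&&\text{for }x\in\Omega,\ y\in\overline\Omega,\label{w1}\\
|\nabla\log w|&\le(n-2)/\varrho&&\text{almost everywhere in }\Omega,\label{w2}\\
w(x)&\le C(1+|x|)^{n-2}&&\text{for }x\in\Omega,\label{w3}\\
\Delta q&\ge0&&\text{as a distribution in }\Omega.\label{w4}
\end{align}
Indeed, a positive concave function on a half-line is nondecreasing, which gives \eqref{w1}. A supporting affine function of $f$ at $x$ lies above $f$, and so is positive on the disc of radius $\varrho(x)$ about $x$. This gives \eqref{w2} and \eqref{w3}. Finally, $q=f^{-(n-2)/2}$ is a convex decreasing function of a concave function. Hence it is convex, which gives \eqref{w4}.

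\subsection{The conjugate function}

We write $\xi^\perp$ for the rotation of a vector $\xi\in\R^2$ by $\pi/2$.

\begin{lem}\label{lem conjugate}
Let $u$ be harmonic on $(S_\theta,\mm)$. There is a unique locally Lipschitz function $u^*$ on $\overline\Omega$ such that
$$\nabla u^*=w(\nabla u)^\perp\ \text{ in }\Omega,\qquad u^*=0\ \text{ on }\partial\Omega.$$
The function $v\coloneqq qu^*$ extends to a locally Lipschitz function on $\overline\Omega$ which vanishes on $\partial\Omega$. With $\Lambda(r)\coloneqq\esssup_{B_r}|\nabla u|$, it satisfies
\begin{equation}\label{vbound}
|v(x)|\le\sigma^{-1}\varrho(x)\,w(x)^{1/2}\Lambda(r),\qquad x\in\Omega,\quad|x|\le r.
\end{equation}
\end{lem}

\begin{proof}
Extend the vector field $w\nabla u$ by zero to $\R^2$. It is locally bounded by \eqref{w3}. It is divergence-free on all of $\R^2$, since the test functions in \eqref{weak} need not vanish on $\partial\Omega$. Hence its rotation is the gradient of a locally Lipschitz function $u^*$ on $\R^2$. This function is constant on the connected set $\R^2\setminus\overline\Omega$, and we take that constant to be zero. This proves existence, and uniqueness is clear.

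Let $e$ be the unit vector along the bisector of $\Omega$, and let $\nu_1,\nu_2$ be the inner unit normals of the two sides. Then $\varrho(x)=\min_i\langle x,\nu_i\rangle$ and $\langle e,\nu_i\rangle=\sigma$. Thus the half-line $t\mapsto x-te$ meets $\partial\Omega$ at $t=\varrho(x)/\sigma$. Before that time we have $|x-te|\le|x|$, and $w(x-te)\le w(x)$ by \eqref{w1}. Integrating $\nabla u^*$ along this segment gives
$$|u^*(x)|\le\sigma^{-1}\varrho(x)\,w(x)\,\Lambda(r),$$
first for almost every $x\in B_r$ and then, by continuity, for all $x\in\Omega$ with $|x|\le r$. This is \eqref{vbound}.

By \eqref{w2} and \eqref{vbound}, almost everywhere in $B_r$ we have
$$|\nabla v|\le w^{1/2}|\nabla u|+\frac12|v|\,|\nabla\log w|\le\Big(1+\frac{n-2}{2\sigma}\Big)w^{1/2}\Lambda(r).$$
The right-hand side is bounded by \eqref{w3}, and $\Omega\cap B_r$ is convex. So $v$ is Lipschitz on this set, and it tends to zero at $\partial\Omega$ by \eqref{vbound}.
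\end{proof}

\subsection{An integral inequality}

Formally, $v$ solves $\Delta v=(\Delta q/q)v$, and the potential is nonnegative by \eqref{w4}. We need only the following weak form of this fact, in which the weight no longer appears.

\begin{lem}\label{lem integral}
Let $v$ be as in Lemma \ref{lem conjugate}. For every Lipschitz function $\eta\ge0$ with compact support in $\overline\Omega$,
\begin{equation}\label{subsol}
\int_\Omega\langle\nabla v,\nabla(\eta v)\rangle\le0.
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $\eta$ has compact support in $\Omega$, and put $\psi\coloneqq\eta u^*$. Since $q$ is locally Lipschitz in $\Omega$, the product rule gives, almost everywhere,
\begin{equation}\label{identity}
\langle\nabla(qu^*),\nabla(q\psi)\rangle=q^2\langle\nabla u^*,\nabla\psi\rangle+\langle\nabla q,\nabla(qu^*\psi)\rangle.
\end{equation}
The left-hand side is the integrand in \eqref{subsol}. The first term on the right has integral zero, because $q^2\nabla u^*=(\nabla u)^\perp$ is divergence-free. The second has nonpositive integral by \eqref{w4}, because $qu^*\psi=\eta q(u^*)^2\ge0$.

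For a general $\eta$, apply this to $\eta\chi_\varepsilon$, where $\chi_\varepsilon\coloneqq\min\{1,(\varrho/\varepsilon-1)_+\}$. On the support of $\eta$ we have $|\nabla v|\le C$ and $|v|\le C\varrho$ by Lemma \ref{lem conjugate}. Therefore
$$\int_\Omega\eta\,|v|\,|\nabla v|\,|\nabla\chi_\varepsilon|\le C\operatorname{Area}\big(\{\varrho\le2\varepsilon\}\cap\operatorname{supp}\eta\big)\longrightarrow0.$$
Letting $\varepsilon\to0$ proves \eqref{subsol}.
\end{proof}

\subsection{The lower bound of the Gram determinant}

The map $u\mapsto v$ of Lemma \ref{lem conjugate} is linear. Hence
$$J_r(u)\coloneqq\int_0^\theta v(r,\varphi)^2\,d\varphi$$
is a quadratic form in $u$, and it is locally Lipschitz in $r$.

\begin{thm}\label{thm det}
Let $W$ be a $k$-dimensional space of harmonic functions on $(S_\theta,\mm)$ which vanish at $o$. Suppose that $I_1$ is positive definite on $W$. Then $J_1$ is positive definite on $W$, and in any basis of $W$,
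\begin{equation}\label{detlower}
\det J_r\ge r^{\pi k(k+1)/\theta}\det J_1,\qquad r\ge1.
\end{equation}
\end{thm}

\begin{proof}
Take $\eta=\min\{1,(r+\varepsilon-|x|)_+/\varepsilon\}$ in \eqref{subsol}. This gives
$$\int_{B_r}|\nabla v|^2\le\frac1\varepsilon\int_r^{r+\varepsilon}\int_0^\theta v\,\partial_sv\;s\,d\varphi\,ds=\frac{1}{2\varepsilon}\int_r^{r+\varepsilon}sJ_s'(u)\,ds.$$
Let $r$ be a Lebesgue point of the matrix-valued function $J'$. As $\varepsilon\to0$, we get
\begin{equation}\label{energy}
rJ_r'(u)\ge2\int_{B_r}|\nabla v|^2\qquad\text{for all }u\in W.
\end{equation}
In particular, $J_r(u)$ is nondecreasing in $r$. If $J_1(u)=0$, then $v=0$ on $B_1$, and so $\nabla u=0$ there. Since $u(o)=0$, it follows that $I_1(u)=0$, that is, $u=0$. Thus $J_r$ is positive definite on $W$ for all $r\ge1$.

Put $\beta_j\coloneqq\pi j/\theta$. Since $v$ is locally Lipschitz and vanishes on both sides of the sector, we can expand
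$$v(s,\varphi)=\sqrt{2/\theta}\,\sum_{j\ge1}b_j(s)\sin\beta_j\varphi,\qquad b_j(0)=0.$$
By Parseval's identity,
\begin{equation}\label{fourier}
\begin{aligned}
\int_{B_r}|\nabla v|^2&=\sum_{j\ge1}\int_0^r\Big(s(b_j')^2+\frac{\beta_j^2}{s}b_j^2\Big)ds\\
&\ge\sum_{j\ge1}\int_0^r2\beta_jb_jb_j'\,ds=\sum_{j\ge1}\beta_jb_j(r)^2.
\end{aligned}
\end{equation}

Fix a Lebesgue point $r\ge1$ and a $J_r$-orthonormal basis $u_1,\dots,u_k$ of $W$. Let $b_{a,j}$ be the coefficients belonging to $u_a$, and put $t_j\coloneqq\sum_{a=1}^kb_{a,j}(r)^2$. Then $\sum_jt_j=k$, and $0\le t_j\le1$ by Bessel's inequality. As the $\beta_j$ are increasing, \eqref{energy} and \eqref{fourier} yield
$$r\,\frac{d}{dr}\log\det J_r=\sum_{a=1}^krJ_r'(u_a)\ge2\sum_{j\ge1}\beta_jt_j\ge2\sum_{j=1}^k\beta_j=\frac{\pi k(k+1)}{\theta}.$$
This holds for almost every $r\ge1$, and $\log\det J_r$ is locally Lipschitz. Integration gives \eqref{detlower}.
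\end{proof}

\subsection{Proof of Theorem \ref{general}}

Parts (i) and (ii) are Propositions \ref{prop line} and \ref{prop cone}. For (iii), suppose that $h_d(M)\ge k+1$ for an integer $k\ge1$. Fix $D>d$, and take $\mm$ and $W$ from Lemma \ref{lem blowdown}. Since $\varrho(x)\le|x|$, the estimates \eqref{vbound}, \eqref{w3} and \eqref{gradlimit} give
$$J_r(u)\le Cr^{n-2}\,r^2\esssup_{B_r}|\nabla u|^2\le Cr^{n-2}I_{2r}(u),\qquad u\in W,\quad r\ge1,$$
with $C$ independent of $u$ and $r$. This is an inequality between positive definite forms on $W$, so we may take determinants. By \eqref{detlower} and \eqref{detupper},
$$r^{\pi k(k+1)/\theta}\det J_1\le\det J_r\le Cr^{k(n-2)+2kD},\qquad r\ge1.$$
Since $\det J_1>0$, letting $r\to\infty$ gives $k+1\le\frac{\theta}{\pi}(2D+n-2)$. Letting $D\downarrow d$ proves (iii).\qed

\subsection{Proof of Theorem \ref{main}}

If $M$ is compact, then $h_d(M)=1$ and there is nothing to prove. Let $M$ be noncompact with $\AVR(M)=0$. By (F4), Theorem \ref{general} applies with $n=3$, and hence $h_d(M)\le2d+1$. The product of $\R^2$ and a circle attains this bound, because $h_d(\R^2)=2d+1$.

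Conversely, suppose that $h_d(M)=2d+1$ for an integer $d\ge1$. By Theorem \ref{general}, the asymptotic cone is the half-plane $S_\pi$ or the plane $C_{2\pi}$. Both contain a line through $o$. Hence there are points $x_i,y_i\to\infty$ in $M$ whose comparison angles at $p$ tend to $\pi$. By the monotonicity of comparison angles, the segments $px_i$ and $py_i$ subconverge to two rays which form a line. The splitting theorem gives $M=\R\times\Sigma$, and the asymptotic cone of the surface $\Sigma$ is $[0,\infty)$ or $\R$.

In the first case, $h_j(\Sigma)=1$ for all $j$ by Proposition \ref{prop line}. Let $t$ be the coordinate on $\R$. By \eqref{grad}, $\partial_t$ maps $\HH_j(M)$ into $\HH_{j-1}(M)$ for $j\ge1$, with kernel $\HH_j(\Sigma)$. Since $h_0(M)=1$, we get $h_d(M)\le d+1<2d+1$, a contradiction. In the second case, $\Sigma$ splits off a line by the same argument, and the remaining factor is compact. Thus $M$ is the product of $\R^2$ and a circle. This proves (ii).

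As $2d+1<(d+1)^2$, the inequality in (i) is strict when $\AVR(M)=0$. When $\AVR(M)>0$, (i) is the theorem of Lin, Wang and Xu stated in the introduction.\qed

\subsection{Proof of Corollary \ref{soul}}

Let $\mathcal S$ be a soul of $M$~(cf. \cite{CG}), and take $p\in\mathcal S$. Busemann functions are convex, and hence constant on $\mathcal S$. So every ray from $p$ is normal to $\mathcal S$. By Toponogov's theorem, $M(\infty)$ is then a $1$-Lipschitz image of a subset of the unit normal sphere at $p$. Therefore the dimension of the asymptotic cone is at most the codimension of $\mathcal S$.

If this codimension is at most two, (F4) and Theorem \ref{general} give
$$h_d(M)\le2d+n-2<n+1+5(d-1)\le h_d(\R^n).$$
The last inequality holds because there are at least five linearly independent homogeneous harmonic polynomials of each degree $j\ge2$.

Now let $n=4$, and suppose that $M$ is not diffeomorphic to $\R^4$. Then $\mathcal S$ is not a point, so it only remains to consider the case where $\mathcal S$ is a circle. Its preimage in the universal cover is a line. Hence the cover splits as $\R\times N^3$, with this line equal to $\R\times\{y_0\}$. A generator of the deck group preserves the line, and so acts by $(t,y)\mapsto(t+\ell,\phi(y))$, where $\ell>0$ and $\phi$ is an isometry of $N$ fixing $y_0$.

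Let $\tilde u\in\HH_d(\R\times N)$ be the lift of $u\in\HH_d(M)$. Repeated use of \eqref{grad} shows that $\partial_t^d\tilde u$ is constant, so $\tilde u$ is a polynomial in $t$. For fixed $y$, the function $\tilde u(\cdot,y)$ is bounded, because $\tilde u(t+j\ell,y)=\tilde u(t,\phi^{-j}(y))$ and $\phi$ fixes $y_0$. Thus $\tilde u$ does not depend on $t$. By Theorem \ref{main} (i),
$$h_d(M)\le h_d(N)\le(d+1)^2<\sum_{j=0}^d(j+1)^2=h_d(\R^4).$$
This proves the corollary.\qed

\end{document}
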